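\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{revisited}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}} (Revisited).\ \itshape}{\par\medskip}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\title{Light-Weight Directed Spanners within a Factor $n^{\varepsilon}$ via Hub Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a directed graph with independent edge costs and lengths, and let $\opt$ be the cost of its cheapest $\alpha$-spanner. Chimani and Spoerhase showed how to find a spanner of stretch about $\alpha^2$ and cost $O(n^{1/2+\varepsilon})\,\opt$. We prove that the exponent $1/2$ can be made arbitrarily small. For all fixed $\alpha>1$ and $\varepsilon>0$, a deterministic polynomial-time algorithm finds a spanner of stretch $\alpha^{O(1/\varepsilon^2)}$ and cost $O(n^{\varepsilon})\,\opt$.

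If costs equal lengths, as in unweighted graphs, stretch $\alpha^{2t}$ suffices for a ratio of $\tilde O(t\alpha^{2t}n^{2/t})$. This is a directed, instance-by-instance counterpart of the classical trade-off between stretch and size. It gives a subpolynomial bi-criteria approximation for transitive-closure spanners of subpolynomial diameter.

Finally, we show that for fixed $\alpha>2$ and general costs, no constant stretch permits a ratio of $n^{o(1)}$, assuming the Projection Games Conjecture and $\mathrm{P}\ne\mathrm{NP}$.
\end{abstract}

\section{Introduction}

We study the following problem, in the form treated by Chimani and Spoerhase~\cite{CS}.

\begin{definition}[Light-Weight Directed $\alpha$-Spanners]
The input is a simple directed graph $G=(V,E)$ with $n\ge2$ nodes, non-negative integer edge costs $c$, positive integer edge lengths $\ell$, and a rational number $\alpha\ge1$. Let $d(u,v)$ be the distance from $u$ to $v$ in $G$ with respect to $\ell$. A spanning subgraph is a \emph{$\beta$-spanner}, or has \emph{stretch} $\beta$, if its distance from $u$ to $v$ is at most $\beta\, d(u,v)$ for all $u,v$. The task is to find an $\alpha$-spanner of minimum cost. We denote this cost by $\opt$.
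\end{definition}

In undirected graphs, a larger stretch buys a much sparser spanner: there is always a $(2t-1)$-spanner with $O(n^{1+1/t})$ edges~\cite{ADDJS}. Nothing of this kind holds for directed graphs, since a complete bipartite graph oriented from left to right has no proper spanner. One can still ask whether a larger stretch brings us close to $\opt$.

For unit costs, Dinitz and Krauthgamer~\cite{DK} gave an $\tilde O(n^{2/3})$-approximation. Berman et al.~\cite{BBMRY} improved this to $O(\sqrt n\log n)$, and to $\tilde O(n^{1/3})$ for $\alpha=3$ and unit lengths. For general costs and polynomially bounded lengths, Grigorescu, Kumar and Lin~\cite{GKL} achieve $\tilde O(n^{4/5+\varepsilon})$. These algorithms keep the stretch at $\alpha$. The closest earlier result is that of Chimani and Spoerhase~\cite{CS}, who obtain stretch $\alpha(\alpha+\varepsilon)$ at cost $O(n^{1/2+\varepsilon})\,\opt$. To our knowledge, no smaller exponent was known for general costs, however large a constant stretch is allowed.

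Our main result (Section~\ref{sec:spanners}) is that the exponent tends to zero as the allowed stretch grows. All our algorithms are deterministic and run in time polynomial in the input size and the parameter $t$. The $O$-notation in Theorems~\ref{thm:general}, \ref{thm:coupled} and~\ref{thm:cover} hides only absolute constants.

\begin{theorem}\label{thm:general}
For every integer $t\ge1$, one can compute a spanner of stretch $(1+1/n)\,\alpha^{8t^2}$ and cost $O(t^3\alpha^{5t}\,n^{3/t}\log^4n)\cdot\opt$.
\end{theorem}

If costs and lengths coincide, the exponent of the stretch is linear in $t$.

\begin{theorem}\label{thm:coupled}
Let $c=\ell$. For every integer $t\ge1$, one can compute a spanner of stretch $\alpha^{2t}$ and cost $O(t\,\alpha^{2t}\,n^{2/t}\log^3n)\cdot\opt$.
\end{theorem}

Both theorems also hold for undirected graphs, because replacing each edge by two opposite edges loses only a factor of~$2$. Three choices of $t$ are of particular interest.
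\begin{enumerate}[(i)]
\item \emph{Constant stretch.} Fix $\alpha>1$ and $\varepsilon>0$, and let $t=\lceil4/\varepsilon\rceil$. The ratio is $O(n^\varepsilon)$ at stretch $\alpha^{O(1/\varepsilon^2)}$, or at stretch $\alpha^{O(1/\varepsilon)}$ if $c=\ell$.

\item \emph{Stretch close to one.} Let $\alpha=1+\delta$ with $1/n\le\delta\le1/\log^2n$, and let $t=\lceil\log n\rceil$. The ratio is $O(\log^7n)$ at stretch $1+O(\delta\log^2n)$. Le et al.~\cite{LSTTZ1,LSTTZ2} proved stronger guarantees of this type for Euclidean point sets and for undirected planar graphs, both with $c=\ell$.

\item \emph{Transitive-closure spanners.} A $k$-TC-spanner~\cite{BGJRW} is a $k$-spanner of the unweighted transitive closure of a graph. For $2\le k\le n$, Theorem~\ref{thm:coupled} with $t=\lceil\sqrt{\log n/\log k}\,\rceil$ loses a factor of $2^{O(\sqrt{\log n\log k})}$ in both size and diameter. This is $n^{o(1)}$ whenever $k=n^{o(1)}$. Chalermsook et al.~\cite{CJMN} gave an algorithm that loses $n^{1/5+o(1)}$ in both. They also proved, under the Projection Games Conjecture, that a polynomial loss is unavoidable for $k=n^{\Omega(1)}$. Thus their hardness result cannot be extended to subpolynomial $k$.
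\end{enumerate}

The algorithms in \cite{DK,BBMRY,CS} divide node pairs into thin and thick ones, following Feldman et al.~\cite{FKN}. Balancing the two classes leads to the factor $\sqrt n$. We use $t$ classes, with a set of hubs for each, in the spirit of Thorup and Zwick~\cite{TZ}. There are then far too many hubs to build a tree at each of them. Instead, we replace the pairs to be connected by other pairs, which begin or end at hubs and have much smaller total distance. Since an optimum spanner serves \emph{all} pairs, it serves the new ones too, and we can repeat the replacement.

To make this precise, let a \emph{pair} be an ordered pair $p=(u,v)$ of distinct nodes with $d(p):=d(u,v)<\infty$. In particular, every edge is a pair. For a set $X$ of pairs, let $d(X):=\sum_{p\in X}d(p)$. An \emph{$\alpha$-path} for $p$ is a simple $u$-$v$ path in $G$ of length at most $\alpha\,d(p)$.

\begin{definition}[Link Covers]
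A \emph{link cover} of a set $D$ of pairs, with stretch $\beta$, consists of a set $F\subseteq E$ and a set $Q$ of pairs, called \emph{links}. We require that each $p\in D$ has distance at most $\beta\,d(p)$ in the graph formed by $F$ and by an additional edge of length $d(q)$ for each $q\in Q$.

A set $X$ of pairs is \emph{$(B,R)$-routable} if there are a set $K\subseteq E$ and an $\alpha$-path $P_p$ for each $p\in X$ such that
\[
\ell(K)\le B\qquad\text{and}\qquad\sum\nolimits_{p\in X}c(P_p\setminus K)\le R.
\]
\end{definition}

Thus the edges of $K$ are shared and measured by their length, while every other edge is paid for by each pair that uses it. Our main technical result (Section~\ref{sec:covers}) finds links that can take over the role of the unknown set $K$.

\begin{theorem}\label{thm:cover}
Given a set $D$ of pairs, an integer $t\ge1$ and rationals $B,R>0$, one can compute a link cover $(F,Q)$ of $D$ with stretch $\alpha^{2t}$ that has the following property. If every set $X$ of pairs with $d(X)\le\alpha^{2t-1}d(D)$ is $(B,R)$-routable, then
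\[
c(F)\le11tR\qquad\text{and}\qquad d(Q)\le\Gamma B .
\]
Here $\Gamma=O(t\,\alpha^{2t}n^{2/t}\log^3n)$ is the number defined in~\eqref{eq:par}.
\end{theorem}

We do not improve the known ratios at stretch exactly $\alpha$. For constant stretch, however, the form of Theorem~\ref{thm:general} is the best one can expect (Section~\ref{sec:hard}).

\begin{theorem}\label{thm:hard}
Fix $\beta\ge\alpha>2$ and $\gamma>0$. No polynomial-time algorithm always finds a $\beta$-spanner of cost at most $2^{\log^{1-\gamma}n}\,\opt$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$. Under the Projection Games Conjecture, achieving a ratio of $n^{\kappa}$ is NP-hard for some $\kappa=\kappa(\alpha,\beta)>0$.
\end{theorem}

\section{Light-Weight Directed Spanners}\label{sec:spanners}

We derive Theorems~\ref{thm:general} and~\ref{thm:coupled} from Theorem~\ref{thm:cover}. Throughout, $H^*$ is an optimum $\alpha$-spanner. It contains an $\alpha$-path for every pair.

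\subsection{Costs Equal to Lengths}

If $c=\ell$, a link $q$ can be realized by a shortest path at cost $d(q)$. Let $D$ be the set of all pairs, and assume $E\neq\emptyset$. For each power of two $B$ with $1\le B\le2\ell(E)$, we apply Theorem~\ref{thm:cover} with $R:=B$ and replace the links by shortest paths. We return the cheapest of the resulting subgraphs.

\begin{revisited}{thm:coupled}
If $c=\ell$, this algorithm returns an $\alpha^{2t}$-spanner of cost $O(t\,\alpha^{2t}n^{2/t}\log^3n)\cdot\opt$.
\end{revisited}
\begin{proof}
Each of the subgraphs is an $\alpha^{2t}$-spanner. For the value $B$ with $\opt\le B<2\,\opt$, the choice $K=E(H^*)$ shows that every set of pairs is $(B,B)$-routable. The corresponding subgraph costs at most $(11t+\Gamma)B$.
\end{proof}

\subsection{A Single Distance Scale}

With general costs, a short link may be expensive. We therefore cover the links again and again, until their total distance is negligible.

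Fix a power of two $L$, and let $D^0$ be the set of pairs $p$ with $L\le d(p)<2L$. Then $d(D^0)\le2n^2L$. Call an edge \emph{tiny} if its length is at most $L/(2n^2)$. Let $c_L$ be zero on tiny edges and equal to $c$ on all others. Put $\lambda:=\lceil n^{1/t}\rceil$.

We perform rounds $j=1,\dots,4t$. Round $j$ applies Theorem~\ref{thm:cover} to $D^{j-1}$, with costs $c_L$ and with
\[
B:=\frac{d(D^{j-1})}{2\lambda\Gamma}.
\]
It tries $R=2^k/(12t)$ for $k=0,1,2,\dots$ and keeps the first cover $(F^j,D^j)$ that satisfies $c_L(F^j)\le11tR$ and $d(D^j)\le\Gamma B$. If $D^{j-1}$ is empty, we let $F^j$ and $D^j$ be empty. Finally, $H_L$ is the set of edges of $F^1\cup\dots\cup F^{4t}$ that are not tiny.

Let $\opt_L$ be the total cost of those edges $e$ of $H^*$ that satisfy
\begin{equation}\label{eq:window}
L/(2n^2)<\ell(e)\le2n^2\alpha^{2t}L .
\end{equation}

\begin{lemma}\label{lem:round}
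Let $\rho:=2\lambda\alpha^{2t}\Gamma$. Every round ends after polynomially many trials, and $c_L(F^j)\le22t\rho\,\opt_L$.
\end{lemma}
\begin{proof}
Each completed round reduces the total distance, so $d(D^{j-1})\le2n^2L$. Consider any set $X$ of pairs with $d(X)\le\alpha^{2t-1}d(D^{j-1})$, and choose an $\alpha$-path $P_p$ in $H^*$ for each $p\in X$. The lengths of these paths sum to at most $\alpha^{2t}d(D^{j-1})$. Hence each of their edges is tiny or satisfies~\eqref{eq:window}.

As in the analysis of junction trees~\cite{CEGS}, we split the edges by load. Let $K$ be the set of edges that lie on more than $\rho$ of the paths. Then
\[
\ell(K)\le\frac{\alpha^{2t}d(D^{j-1})}{\rho}=B
\qquad\text{and}\qquad
\sum_{p\in X}c_L(P_p\setminus K)\le\rho\,\opt_L .
\]
By Theorem~\ref{thm:cover}, every trial with $R\ge\rho\,\opt_L$ succeeds. If $\opt_L\ge1$, the accepted value of $R$ is thus at most $2\rho\,\opt_L$. If $\opt_L=0$, the first trial succeeds and gives $c_L(F^j)\le11/12$. Since costs are integers, this means $c_L(F^j)=0$.
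\end{proof}

\begin{lemma}\label{lem:scale}
There is a set $Q_L$ of pairs, each of distance at most $L/(2n^2)$, such that $(H_L,Q_L)$ is a link cover of $D^0$ with stretch $\alpha^{8t^2}$.
\end{lemma}
\begin{proof}
Substituting the $4t$ covers into one another shows that $(\bigcup_jF^j,D^{4t})$ covers $D^0$ with stretch $(\alpha^{2t})^{4t}$. Each round divides the total distance by at least $2\lambda$, and $(2\lambda)^{4t}\ge16n^4$. Hence $d(D^{4t})\le L/(8n^2)$. Let $Q_L$ consist of $D^{4t}$ and the tiny edges.
\end{proof}

\subsection{All Scales and Overall Algorithm}

The overall algorithm returns the union $H$ of the sets $H_L$ over the at most $n^2$ scales $L$ that contain a pair. We never build the leftover links $Q_L$ explicitly, because the smaller scales take care of them.

\begin{revisited}{thm:general}
The subgraph $H$ has stretch $(1+1/n)\,\alpha^{8t^2}$ and cost $O(t^3\alpha^{5t}n^{3/t}\log^4n)\cdot\opt$.
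\end{revisited}
\begin{proof}
Let $\beta:=\alpha^{8t^2}$. We show by induction on $d(p)$ that every pair $p$ has distance at most $(1+1/n)\beta\,d(p)$ in $H$. Let $L$ be the scale of $p$. Lemma~\ref{lem:scale} gives a simple path for $p$ of length at most $\beta\,d(p)$, consisting of edges of $H_L$ and fewer than $n$ links. Each of these links $q$ has $d(q)\le L/(2n^2)<d(p)$. By induction, we can replace it by a path in $H$ of length at most $2\beta\,d(q)\le\beta L/n^2$. Together, the replacements add at most $\beta L/n\le\beta\,d(p)/n$, as required.

By Lemma~\ref{lem:round}, $c(H_L)\le88t^2\rho\,\opt_L$, where $\rho=O(t\,\alpha^{4t}n^{3/t}\log^3n)$. A given edge satisfies~\eqref{eq:window} for $O(\log n+t\log\alpha)=O(\alpha^t\log n)$ scales. Hence $\sum_L\opt_L=O(\alpha^t\log n)\,\opt$, and the bound on the cost follows.
\end{proof}

\section{Link Covers}\label{sec:covers}

We now prove Theorem~\ref{thm:cover}, using the parameters
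\begin{equation}\label{eq:par}
\lambda:=\lceil n^{1/t}\rceil,\qquad \nu:=\lceil\ln n\rceil,\qquad \mu:=12\nu\lambda,\qquad \Gamma:=19\,t\,\nu\mu^2\alpha^{2t}.
\end{equation}
For a pair $p=(u,v)$ and $s\ge1$, define
\begin{align*}
I_s(p)&:=\{x\in V: d(u,x)+d(x,v)\le s\,d(p)\},\\
Z_s(p)&:=\{(x,y)\in V\times V: d(u,x)+d(x,y)+d(y,v)\le s\,d(p)\}.
\end{align*}
If $(x,y)\in Z_s(p)$, then $x,y\in I_s(p)$ and $d(x,y)\le s\,d(p)$.

\begin{lemma}\label{lem:nest}
If the edge $e$ lies on an $\alpha$-path for $p$, then $Z_s(e)\subseteq Z_{\alpha s}(p)$.
\end{lemma}
\begin{proof}
Let $p=(u,v)$, and write the path as $P_1eP_2$. For $(x,y)\in Z_s(e)$, the triangle inequality gives
\[
d(u,x)+d(x,y)+d(y,v)\le\ell(P_1)+s\,d(e)+\ell(P_2)\le s\,\ell(P_1eP_2)\le\alpha s\,d(p).\qedhere
\]
\end{proof}

For $i=0,\dots,t$, let
\[
\mathcal P_i:=\{p:\ |I_{\alpha^{2i}}(p)|\le\lambda^i\}.
\]
The class $\mathcal P_t$ contains all pairs. The class $\mathcal P_0$ is empty, because $I_1(p)$ contains both ends of $p$.

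When we work at \emph{level} $i\ge1$, we write $\sigma:=\alpha^{2i-2}$. We call an edge \emph{thin} if it belongs to $\mathcal P_{i-1}$, and \emph{thick} otherwise. So a thick edge $g$ has $|I_\sigma(g)|>\lambda^{i-1}$.

\begin{lemma}\label{lem:hubs}
At each level $i$, one can compute a set $S\subseteq V$ of \emph{hubs} such that
\begin{enumerate}[(a)]
\item every thick edge $g$ has a hub $h(g)\in I_\sigma(g)$, and
\item $|S\cap I_{\alpha^2\sigma}(p)|\le\mu$ for every $p\in\mathcal P_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each node into $S$ independently with probability $\min\{1,4\nu/\lambda^{i-1}\}$. Let $\Phi$ be the number of thick edges violating (a), plus $\sum_{p\in\mathcal P_i}2^{|S\cap I_{\alpha^2\sigma}(p)|-\mu}$. A thick edge violates (a) with probability at most $e^{-4\nu}\le n^{-4}$. Each term of the sum has expectation at most $e^{4\nu\lambda}2^{-12\nu\lambda}\le n^{-4}$. Thus $\mathbb E[\Phi]\le2n^{-2}<1$.

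The expectation of each term is a product over the nodes, also after the choices for some nodes have been fixed. The method of conditional expectations therefore finds a set $S$ with $\Phi<1$ in polynomial time. Such a set satisfies (a) and~(b).
\end{proof}

We write $J_s(p):=Z_s(p)\cap(S\times S)$ for the \emph{hub pairs} of $p$. The two hubs of a hub pair may coincide. If $p\in\mathcal P_i$ and the edge $e$ lies on an $\alpha$-path for $p$, the two lemmas give
\begin{equation}\label{eq:few}
J_{\alpha\sigma}(e)\subseteq J_{\alpha^2\sigma}(p)\qquad\text{and}\qquad|J_{\alpha^2\sigma}(p)|\le\mu^2 .
\end{equation}
So although $p$ may have a huge number of $\alpha$-paths, all their edges together have only $\mu^2$ hub pairs.

\subsection{Algorithm}

We start with $D_t:=D$ and run through the levels $i=t,\dots,1$. Level $i$ receives a set $D_i\subseteq\mathcal P_i$ and computes its hubs. In two steps, it then adds edges to $F$ and links to $Q$, and passes a set $D_{i-1}$ of thin edges to the next level. Links of the form $(x,x)$ have distance zero and are discarded at the end.

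The idea is to jump from the first to the last thick shared edge of an optimal path, using one link into a hub, one between two hubs, and one out of a hub. Step~1 provides the middle links. Step~2 chooses the outer links by solving a set cover problem.

We use the FPTAS for restricted shortest paths~\cite{Hassin,LR} in the following form. Given two nodes and a length bound, it finds a path that meets the bound, if one exists, and costs at most twice as much as the cheapest such path. We call this path \emph{nearly cheapest}.

\paragraph{Step 1: Links between Hubs.}
We use a payment scheme of the local-ratio type~\cite{BE,KY}. Every $\pi\in S\times S$ with $d(\pi)<\infty$ has an account, which starts at zero. We call $\pi$ \emph{open} once its account has reached $d(\pi)$, and \emph{closed} before that. An edge $e$ is \emph{ready} if all of $J_{\alpha\sigma}(e)$ is open. Let $W:=\alpha\sigma B$.

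The pairs $p\in D_i$ are treated one after another, each in its own \emph{phase}. In the phase of $p$, a clock $z$ runs from zero, and the accounts of all closed members of $J_{\alpha^2\sigma}(p)$ grow at unit rate. At the start, and whenever a hub pair opens, we compute a nearly cheapest $\alpha$-path for $p$, counting ready edges as free. Let $r$ be the cost of the current path in this sense. The phase ends at the first moment when
\[
z\ge rW/R .
\]
At that moment, we add the ready edges of the current path to a set $X$, and its other edges to $F$. After the last phase, we add all open hub pairs to $Q$.

\paragraph{Step 2: Links into and out of Hubs.}
Let $c'$ be zero on thin edges and equal to $c$ on thick edges. A \emph{route} for $f=(u,v)\in X$ is of one of two kinds. A \emph{direct route} is an $\alpha$-path $P$ for $f$, and its \emph{price} is $c'(P)$. A \emph{detour} consists of a $u$-$a$ path $P_1$, two hubs $h,h'$ and a $b$-$v$ path $P_2$, for some nodes $a,b$, such that
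\begin{equation}\label{eq:detour}
\sigma\ell(P_1)+d(a,h)+d(h,h')+d(h',b)+\sigma\ell(P_2)\le\alpha\sigma\,d(f).
\end{equation}
The paths may be empty, and the nodes need not be distinct. The price of the detour is $c'(P_1)+c'(P_2)$. We call $(a,h)$ its \emph{entry}, $(h',b)$ its \emph{exit}, and $\sigma\ell(P_1)+d(a,h)$ its \emph{left length}. Since $\sigma\ge1$, inequality~\eqref{eq:detour} implies $(h,h')\in J_{\alpha\sigma}(f)$. As $f$ is ready, the link $(h,h')$ is already in $Q$.

We compute a set $\mathcal R_f$ of at most $n^4+1$ routes. It contains a nearly cheapest direct route and, for each tuple $(a,h,h',b)$ that admits a detour, a nearly cheapest detour. Finding the latter is a single restricted shortest path problem in two copies of $G$, where node $a$ of the first copy is identified with node $b$ of the second.

Next we solve the following LP. It has a variable $x_{f,\tau}\ge0$ for each $f\in X$ and $\tau\in\mathcal R_f$, and a variable $y_q\ge0$ for each $q\in V\times V$ with $d(q)<\infty$.
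\begin{equation}\label{eq:lp}
\begin{aligned}
\min\ \sum\nolimits_{f\in X}\sum\nolimits_{\tau\in\mathcal R_f}&\mathrm{price}(\tau)\,x_{f,\tau}\quad\text{s.t.}\\
\sum\nolimits_{\tau\in\mathcal R_f}x_{f,\tau}&=1&&\forall f\\
\sum\nolimits_{\tau\in\mathcal R_f\text{ with entry }q}x_{f,\tau}&\le y_q&&\forall f,q\\
\sum\nolimits_{\tau\in\mathcal R_f\text{ with exit }q}x_{f,\tau}&\le y_q&&\forall f,q\\
\sum\nolimits_q d(q)\,y_q&\le\sigma B
\end{aligned}
\end{equation}
The direct routes show that the LP is feasible.

\paragraph{Rounding.}
We first filter by price, as in~\cite{LV}. Let $C_f$ be the contribution of $f$ to the objective value. Call a route in $\mathcal R_f$ \emph{cheap} if its price is at most $2C_f$. By Markov's inequality, the cheap routes have total $x$-value at least $1/2$. If the direct route is cheap, we select it for $f$.

Otherwise, all cheap routes are detours. By~\eqref{eq:few}, there is a hub pair $(h,h')$ whose cheap detours have total $x$-value at least $1/(2\mu^2)$. Let $\theta$ be a median of their left lengths, weighted by $x$. Call one of these detours \emph{low} if its left length is at most $\theta$, and \emph{high} if it is at least $\theta$. Let $\mathcal A_f$ be the set of entries of the low detours, and $\mathcal B_f$ the set of exits of the high detours. The constraints of the LP give
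\begin{equation}\label{eq:mass}
\sum_{q\in\mathcal A_f}y_q\ge\frac1{4\mu^2}\qquad\text{and}\qquad\sum_{q\in\mathcal B_f}y_q\ge\frac1{4\mu^2}.
\end{equation}

We run the greedy set cover algorithm with weights $d(q)$ to find a set $Q'$ that meets all the sets $\mathcal A_f$ and $\mathcal B_f$, and we add $Q'$ to $Q$. For each remaining $f$, take a low detour with entry in $Q'$ and a high detour with exit in $Q'$. We select for $f$ the combination of the path $P_1$ of the former with the path $P_2$ of the latter, joined through $(h,h')$. This combination satisfies~\eqref{eq:detour}, because it arises from the high detour without increasing the left length. Its price is at most $4C_f$.

Finally, we add the thick edges on the paths of the selected routes to $F$. The thin edges on these paths form $D_{i-1}\subseteq\mathcal P_{i-1}$.

\subsection{Analysis}

The first lemma needs no assumption on $B$ and $R$.

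\begin{lemma}\label{lem:stretch}
At level $i$, we have $d(X)\le\alpha\,d(D_i)$ and $d(D_{i-1})\le\alpha^2d(D_i)$. The final sets $(F,Q)$ form a link cover of $D_i$ with stretch $\alpha^{2i}$.
\end{lemma}
\begin{proof}
The edges of $X$ lie on one $\alpha$-path for each $p\in D_i$, which gives the first inequality. By~\eqref{eq:detour}, the paths of a detour for $f$ have total length at most $\alpha\,d(f)$, and the same holds for a direct route. This gives the second inequality.

We prove the last claim by induction on $i$. It is trivial for $D_0=\emptyset$. At level $i\ge1$, the induction hypothesis lets us replace each thin edge $g$ of a selected route by a walk in $(F,Q)$ of length at most $\sigma\,d(g)\le\sigma\ell(g)$. The thick edges of the route are in $F$. If it is a detour, its three links are in $Q$. Hence every $f\in X$ has a walk in $(F,Q)$ of length at most $\alpha\sigma\,d(f)$.

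Now let $p\in D_i$. Step~1 found an $\alpha$-path for $p$ whose edges all lie in $F\cup X$. Replacing its edges from $X$ gives a walk of length at most $\alpha^2\sigma\,d(p)=\alpha^{2i}d(p)$.
\end{proof}

\begin{lemma}\label{lem:one}
If $D_i$ is $(B,R)$-routable, then Step~1 adds edges of cost at most $3R$ and links of total distance at most $3\mu^2\alpha\sigma B$.
\end{lemma}
\begin{proof}
Let $K$ and the paths $P_p$ witness that $D_i$ is routable. Let $z_p$ be the duration of the phase of $p$. Let $z'_p$ be the amount of time in this phase during which some edge of $P_p\cap K$ is not ready. Since ready edges stay ready, this time forms an initial part of the phase.

Fix $e\in K$. Whenever the phase of a pair $p$ with $e\in P_p$ is running, the accounts of all closed members of $J_{\alpha\sigma}(e)$ grow simultaneously, by~\eqref{eq:few}. Each of them has distance at most $\alpha\sigma\,\ell(e)$. Thus $e$ is ready once such phases have run for a total time of $\alpha\sigma\,\ell(e)$. Summing over $K$, we obtain
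\[
\sum\nolimits_p z'_p\le\alpha\sigma\,\ell(K)\le W .
\]

Suppose that $z_p>z'_p$. At any time $z$ with $z'_p<z<z_p$, all edges of $P_p\cap K$ are free, so $r\le2c(P_p\setminus K)$. The phase has not yet ended, so $z<rW/R$. Letting $z$ tend to $z_p$ gives $z_p\le2c(P_p\setminus K)\,W/R$. It follows that
\[
\sum\nolimits_p z_p\le\sum\nolimits_p z'_p+\frac{2W}{R}\sum\nolimits_p c(P_p\setminus K)\le3W .
\]
By the stopping rule, the phase of $p$ adds edges of cost at most $z_pR/W$. By~\eqref{eq:few}, it pays at most $\mu^2z_p$ into the accounts, and every open hub pair has received its full distance. Summing over $p$ proves both claims.
\end{proof}

\begin{lemma}\label{lem:two}
If $X$ is $(B,R)$-routable, then Step~2 adds edges of cost at most $8R$ and links of total distance at most $16\nu\mu^2\sigma B$.
\end{lemma}
\begin{proof}
Let $K$ and the paths $P_f$ witness that $X$ is routable. We construct a solution of LP~\eqref{eq:lp} of value at most $2R$. For each thick edge $g=(a,b)\in K$, set $y_{(a,h(g))}:=1$ and $y_{(h(g),b)}:=1$. Set all other $y$-variables to zero. Since $h(g)\in I_\sigma(g)$, we have $\sum_qd(q)\,y_q\le\sigma\ell(K)\le\sigma B$.

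Consider $f\in X$. If $P_f$ contains no thick edge of $K$, then it is a direct route of price at most $c(P_f\setminus K)$. Otherwise, let $g$ and $g'$ be the first and the last thick edge of $K$ on $P_f$. Let $P_1$ be the part of $P_f$ before $g$, ending at the tail $a$ of $g$. Let $P_2$ be the part after $g'$, starting at the head $b$ of $g'$. Put $h:=h(g)$ and $h':=h(g')$.

If $g=g'$, then $h=h'$ and $d(a,h)+d(h,b)\le\sigma\ell(g)$. If $g\ne g'$ and $M$ is the part of $P_f$ between them, then
\[
d(a,h)+d(h,h')+d(h',b)\le\sigma\ell(g)+\ell(M)+\sigma\ell(g').
\]
In both cases, the left-hand side of~\eqref{eq:detour} is at most $\sigma\ell(P_f)\le\alpha\sigma\,d(f)$, so we have found a detour. Its entry and its exit have $y$-value~$1$. All edges of $K$ on $P_1$ and $P_2$ are thin, so its price is at most $c(P_f\setminus K)$.

The set $\mathcal R_f$ contains a direct route, or a detour with the same tuple $(a,h,h',b)$, respectively, of at most twice this price. Giving it $x$-value~$1$ yields a feasible solution of value at most $2R$. The selected routes therefore have total price at most $4\sum_fC_f\le8R$. This bounds the cost of the added edges.

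By~\eqref{eq:mass}, the vector $4\mu^2y$ computed by the algorithm is a fractional solution of the set cover instance, of weight at most $4\mu^2\sigma B$. There are at most $2n^2$ sets to be met. The weight of the greedy solution is at most $1+\ln(2n^2)\le4\nu$ times that of any fractional solution~\cite{Chvatal}. Hence $d(Q')\le16\nu\mu^2\sigma B$.
\end{proof}

\begin{revisited}{thm:cover}
The above algorithm runs in polynomial time and returns a link cover of $D$ with stretch $\alpha^{2t}$. If every set of pairs of total distance at most $\alpha^{2t-1}d(D)$ is $(B,R)$-routable, then $c(F)\le11tR$ and $d(Q)\le\Gamma B$.
\end{revisited}
\begin{proof}
The stretch is given by Lemma~\ref{lem:stretch} with $i=t$. By the same lemma, at level $i\ge1$ both $D_i$ and $X$ have total distance at most $\alpha^{2(t-i)+1}d(D)\le\alpha^{2t-1}d(D)$. Under the hypothesis, Lemmas~\ref{lem:one} and~\ref{lem:two} thus apply at all $t$ levels. Each level adds edges of cost at most $11R$ and links of total distance at most $19\nu\mu^2\alpha^{2t}B$.

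A phase of Step~1 can be simulated event by event, with at most $n^2+1$ calls to the FPTAS. All event times are integer combinations of $1$ and $W/R$, so they have polynomial encoding length. Step~2 makes $O(n^6)$ calls to the FPTAS and solves an LP of polynomial size.
\end{proof}

\section{Conclusions: The Limits of Constant Stretch}\label{sec:hard}

We close with the proof of Theorem~\ref{thm:hard}. It nests the usual Label Cover reduction for spanners~\cite{Kortsarz,EP} into itself a constant number of times. Chalermsook et al.~\cite{CJMN} also remark that the graphs of~\cite{EP} can be adapted to give bi-criteria lower bounds.

A \emph{Label Cover} instance of size $N$ consists of a simple biregular bipartite graph $(A,A',\mathcal E)$, an alphabet $\Sigma$, and a relation $\pi_e\subseteq\Sigma\times\Sigma$ for each $e\in\mathcal E$. The task is to distinguish instances in which some labeling of $A\cup A'$ satisfies all relations from those in which every labeling satisfies at most a fraction $s$. For $s=2^{-\log^{1-\gamma}N}$ and any fixed $\gamma>0$, this is impossible in polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$~\cite{ALMSS,Raz}. The Projection Games Conjecture~\cite{Moshkovitz} implies that it is NP-hard for some $s=N^{-\Omega(1)}$.

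We define graphs $G_j$ with rational costs. Each has a set $\Omega_j$ of \emph{ports}, and each port $i$ has its own source $\pin(i)$ and sink $\pout(i)$. A subgraph \emph{connects} port $i$ if it contains a path from $\pin(i)$ to $\pout(i)$. The graph $G_0$ has one port. Its source is joined to its sink by a \emph{slow} edge of cost $0$ and length $\Lambda_0$, an integer that we fix later. The graph $G_{j+1}$ has the ports $\mathcal E\times\Omega_j\times\Omega_j$ and the following parts, where a \emph{connector} is an edge of cost $0$ and length~$1$.
\begin{itemize}
\item For all $v\in A\cup A'$, $\xi\in\Sigma$ and $i,k\in\Omega_j$, there is a \emph{label edge} $g(v,\xi,i,k)$ with two new end nodes. Its length is $\lceil(\Lambda_j+2)/\alpha\rceil$. Its cost is $1/(|A|\,|\Omega_j|^2)$ if $v\in A$, and $1/(|A'|\,|\Omega_j|^2)$ otherwise.

\item For each port $(ab,i,k)$ with $a\in A$ and $b\in A'$, connectors lead from its source to the tails of all $g(a,\cdot,i,k)$, and from the heads of all $g(b,\cdot,i,k)$ to its sink. For each $(\xi,\xi')\in\pi_{ab}$, a connector leads from the head of $g(a,\xi,i,k)$ to the tail of $g(b,\xi',i,k)$.

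\item For each $(a,k)\in A\times\Omega_j$, there is a copy of $G_j$ with costs divided by $|A|\,|\Omega_j|$. Connectors lead from the tail of each $g(a,\xi,i,k)$ to $\pin(i)$ in this copy, and from $\pout(i)$ to the head of $g(a,\xi,i,k)$.

\item For each $(b,i)\in A'\times\Omega_j$, there is a copy of $G_j$ with costs divided by $|A'|\,|\Omega_j|$. Each $g(b,\xi,i,k)$ is attached in the same way to port $k$ of this copy.
\end{itemize}
Put $\Lambda_{j+1}:=3+2\lceil(\Lambda_j+2)/\alpha\rceil\le(2/\alpha)\Lambda_j+7$.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}[(a)]
\item If some labeling satisfies all relations, then $G_j$ has an $\alpha$-spanner of cost $2^{j+1}-2$ that connects every port by a path of length at most $\Lambda_j$.
\item Suppose that every labeling satisfies at most a fraction $s$, and let $q\ge1$. Then a subgraph $H\subseteq G_j$ without slow edges connects at most a fraction $c(H)/q+(2^j-1)q^2s$ of the ports.
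\end{enumerate}
\end{lemma}
\begin{proof}
Both claims hold for $j=0$. We pass from $j$ to $j+1$.

(a) Take all connectors, the label edges that agree with the labeling, and the spanners of all copies of $G_j$. This costs $2+2(2^{j+1}-2)=2^{j+2}-2$ and connects every port within length $\Lambda_{j+1}$. Every label edge $g$ is bypassed through a copy by a path of length at most $\Lambda_j+2\le\alpha\,\ell(g)$. Every edge is thus stretched by at most $\alpha$, so the subgraph is an $\alpha$-spanner.

(b) Follow a path from the source of port $(ab,i,k)$. Through a label edge or through the copy $(a,k)$, it reaches the head of some $g(a,\cdot,i',k)$. It continues to the tail of some $g(b',\cdot,i',k)$. Through a label edge or through the copy $(b',i')$, it reaches the head of some $g(b',\cdot,i',k')$. It can then end at the sink of its own port only if $(b',i',k')=(b,i,k)$. So if $H$ connects $(ab,i,k)$, one of the following holds:
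\begin{enumerate}[(1)]
\item $H$ connects port $i$ in the copy $(a,k)$, or port $k$ in the copy $(b,i)$;
\item $H$ contains $g(a,\xi,i,k)$ and $g(b,\xi',i,k)$ for some $(\xi,\xi')\in\pi_{ab}$.
\end{enumerate}
Let $c_1$ be the cost of $H$ inside the copies, and let $c_2:=c(H)-c_1$. By biregularity and induction, (1) holds for at most a fraction $c_1/q+2(2^j-1)q^2s$ of the ports.

For fixed $(i,k)$, the label edges in $H$ assign a list of labels to each node of $A\cup A'$. By Markov's inequality, the list of $a$ or of $b$ has more than $q$ labels for at most a fraction $c_2/q$ of all ports $(ab,i,k)$. The other ports that satisfy (2) make up at most a fraction $q^2s$. Indeed, for fixed $(i,k)$, a random choice from the lists satisfies each of their relations with probability at least $1/q^2$. Adding the three fractions proves the claim.
\end{proof}

\begin{revisited}{thm:hard}
For fixed $\beta\ge\alpha>2$, Label Cover reduces in polynomial time to distinguishing graphs with $\opt=O(1)$ from graphs in which every $\beta$-spanner costs $\Omega(s^{-1/2})$, up to a common scaling of the costs. This implies both hardness claims.
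\end{revisited}
\begin{proof}
We have $\Lambda_j\le(2/\alpha)^j\Lambda_0+7\alpha/(\alpha-2)$. Hence there are constants $j\ge1$ and $\Lambda_0$ with $\beta\lceil\Lambda_j/\alpha\rceil<\Lambda_0$. Let $q:=\lfloor(2^{j+1}s)^{-1/2}\rfloor$, which is at least $1$ for large $N$. For each port $i$ of $G_j$, add an edge from $\pin(i)$ to $\pout(i)$ of length $\lceil\Lambda_j/\alpha\rceil$ and cost $q$. The resulting graph has $n=N^{O(1)}$ nodes, and its costs can be scaled to integers.

If all relations can be satisfied, the subgraph of Lemma~\ref{lem:gadget}(a) is still an $\alpha$-spanner, so $\opt<2^{j+1}$. In the other case, consider a $\beta$-spanner $H$. If it contains an added edge, it costs at least $q$. If not, it connects every port by a path shorter than $\Lambda_0$, which cannot contain a slow edge. Lemma~\ref{lem:gadget}(b) then gives $1\le c(H)/q+1/2$, that is, $c(H)\ge q/2$.

The first claim of the theorem follows with $s=2^{-\log^{1-\gamma/2}N}$, and the second with $s=N^{-\Omega(1)}$.
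\end{proof}

Two questions remain open. The first is whether stretch $\alpha^{O(1/\varepsilon)}$ suffices for a ratio of $n^{\varepsilon}$ with general costs, as it does for $c=\ell$. The second is whether the ratio $O(n^{1/2+\varepsilon})$ of~\cite{CS} can be reached at stretch exactly $\alpha$.

\end{document}
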